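# SHARP BOUNDS FOR THE LOSS OF INFORMATION IN TRANSFORMATIONS OF COIN TOSSING

Claude

*Autonomous unpublished manuscript*

Let $(\varepsilon_n)_{n\in\mathbf Z}$ be a fair coin tossing and $(H_n)_{n\in\mathbf Z}$ a predictable sequence of signs. Brossard and Leuridan proved that, given $(H_n\varepsilon_n)_{n\in\mathbf Z}$, the law of $\varepsilon$ is either diffuse or uniform on a finite set. That set has $2^k$ points when $H_n$ is a fixed function of the last $d$ tosses. We give a quantitative form of this result. We classify the transformations with $k=1$ and show that they satisfy $P[H_0=-1]\ge 1/(d+1)$, a bound which is optimal up to an exponentially small term. For all $1\le k\le d$, we find the least possible value of $P[H_0=-1]$ up to an absolute constant factor. We also answer the three questions left open by Brossard and Leuridan.

## 0. Introduction

Let $\varepsilon=(\varepsilon_n)_{n\in\mathbf Z}$ be independent uniform signs, and let $(H_n)$ be a $\{-1,1\}$-valued process, predictable in the filtration of $\varepsilon$. The *transformation* $\Phi:\varepsilon\mapsto(H_n\varepsilon_n)_{n\in\mathbf Z}$ produces another coin tossing, from which $\varepsilon$ cannot always be recovered. The basic example is $\Phi_1(x)_n=x_{n-1}x_n$, which forgets a global sign.

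The main theorem of Brossard and Leuridan [3] says that the law of $\varepsilon$ given $\Phi(\varepsilon)$ is almost surely uniform on a fixed number $M(\Phi)$ of points, or almost surely diffuse. In the second case we put $M(\Phi)=\infty$. We say that $\Phi$ *conserves information* if $M(\Phi)=1$.

A transformation is *homogeneous* if it commutes with the shift. It has *length at most $d$* if $H_n=\phi(\varepsilon_{n-d},\dots,\varepsilon_{n-1})$ for a fixed *rule* $\phi$. In that case $M(\Phi)=2^k$ with $k\le d$, and $\Phi$ *loses $k$ bits*. For homogeneous $\Phi$ put
$$p(\Phi)=P[H_0=-1].$$
It is shown in [3] that a loss of $k$ bits forces $p(\Phi)\ge(1-2^{-k})/d$. However, every example given there that loses information has $p(\Phi)\ge1/6$.

We study the following problems.

- Which transformations lose exactly one bit, and what is that bit?
- How small can $p(\Phi)$ be, given $d$ and $k$?
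- Without a bound on the length, does closeness to the identity restrict $M(\Phi)$ at all?

The first part states the main result. The second proves the structure theorems and the lower bounds, and the third constructs the examples. Along the way we settle the three questions of [3, §3.6].

- No condition $|\mathbf E[H_0]|>r$, with $r<1$ independent of the length, ensures conservation of information (Theorem 12).
- The bound $|\mathbf E[H_0]|\le2/3$ proposed for dichotomic transformations fails from length 6 on. We find the exact maximum for every length (Theorem 9).
- The parity phenomenon observed by computer for $d\le4$ holds for every $d$ (Theorem 4).

One point remains unresolved. We prove that a loss of information forces $p(\Phi)\ge1/(d+1)$ unless exactly two bits are lost. For two bits we obtain only $9/(10d+5)$.

## 1. General results on the lost information

### 1.1. The main result

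For $1\le k\le d$, let $\pi(d,k)$ be the least value of $p(\Phi)$ among transformations of length at most $d$ which lose exactly $k$ bits. With $\varphi$ denoting Euler's function, put
$$Z_d=\frac1{2(d+1)}\sum_{j\mid d+1,\ j\text{ odd}}\varphi(j)\,2^{(d+1)/j}.$$

**THEOREM 1.**

1. *A transformation of finite length loses exactly one bit if and only if it equals $\Psi'\circ\Phi_1\circ\Psi$, where $\Psi$ and $\Psi'$ have finite length and conserve information.*

2. *For every $d\ge1$,*
$$\frac1{d+1}\le\pi(d,1)\le\frac{Z_d}{2^d}\le\frac1{d+1}+2^{-2(d+1)/3}.$$
*If $d+1$ is a power of $2$, then $\pi(d,1)=1/(d+1)$.*

3. *For all $1\le k\le d$,*
$$\pi(d,k)\ge\frac{2^k-1}{2^k+1}\cdot\frac3{2d+1}.$$

4. *If $d\to\infty$ and $2^k=o(d)$, then $d\,\pi(d,k)\le2(1-2^{-k})+o(1)$. If also $k\to\infty$, then $d\,\pi(d,k)\to2$.*

5. *There are absolute constants $c,C>0$ such that, for all $1\le k\le d$,*
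$$\frac cd\Big(1+\frac{k}{\log_2(2d/k)}\Big)\le\pi(d,k)\le\frac Cd\Big(1+\frac{k}{\log_2(2d/k)}\Big).$$

For $k\ge3$, the bound in (3) is at least $7/(6d+3)>1/(d+1)$. This gives the following replacement for the threshold $1/(2d)$ of [3, Corollary 31].

**COROLLARY 2.** *Let $\Phi$ have length at most $d$. If $p(\Phi)<1/(d+1)$, then $M(\Phi)\in\{1,4\}$. If also $p(\Phi)<9/(10d+5)$, then $\Phi$ conserves information.*

### 1.2. Notation and known facts

Except in §3.1, we write signs additively, identifying $(-1)^a$ with $a\in\mathbf F_2$. Thus
$$\Phi(x)_n=x_n+\phi(x_{n-d},\dots,x_{n-1}).$$
Put $E_d=\mathbf F_2^d$ and $B=\{u\in E_d:\phi(u)=1\}$, so that $p(\Phi)=2^{-d}|B|$.

For $\alpha\in\mathbf F_2$, let $f_\alpha(u)=(u_2,\dots,u_d,\alpha+\phi(u))$. If $z=\Phi(x)$, then $f_{z_n}$ sends $(x_{n-d},\dots,x_{n-1})$ to $(x_{n-d+1},\dots,x_n)$. For a word $w=w_1\cdots w_l$, let $f_w=f_{w_l}\circ\dots\circ f_{w_1}$. Any point of $E_d$ can be sent to any other by some $f_w$.

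We use the following results of [3]: the remark after Corollary 4, §§1.2–1.3, Corollary 16, Theorems 20 and 23, and Propositions 35 and 37.

**PROPOSITION 3** (Brossard and Leuridan).

(a) *$M(\Psi\circ\Phi)=M(\Psi)M(\Phi)$. Every value in $\mathbf N^*\cup\{\infty\}$ is taken by some homogeneous transformation.*

(b) *Let $\Phi$ have length at most $d$, and let $M=M(\Phi)$. Given $\Phi(\varepsilon)$, the vector $(\varepsilon_1,\dots,\varepsilon_d)$ is uniform on $M$ points. Every fibre of every $f_w$ has at most $N=2^d/M$ elements, and some $f_w$ takes exactly $M$ values.*

(c) *If $\phi(u)+u_1$ does not depend on $u_1$, then $\Phi$ loses $d$ bits. If $\phi(u+\mathbf 1)=\phi(u)+1$ for all $u$, where $\mathbf 1=(1,\dots,1)$, then $\Phi=\Psi'\circ\Phi_1$ with $\Psi'$ of finite length.*

By (b), every $f_w$ takes at least $M$ values. Call $w$ *minimal* if $f_w$ takes exactly $M$ values. In that case its nonempty fibres all have $N$ elements, no $f_{w'}$ merges two of its values, and the words $0w$ and $1w$ are minimal too.

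### 1.3. Links with earlier work

The dichotomy of [3] was extended in [4] to Markov chains driven by independent innovations. We know of no later improvement of the bound on $p(\Phi)$, and of no earlier answer to the three questions.

In symbolic dynamics, transformations of finite length are the right-permutive block maps of Hedlund [8]. The number $M$ is their degree, and $MN=2^d$ is a form of Welch's product formula.

Several of our tools are borrowed.

- Section 2.1 uses the stability relation of Culik, Karhumäki and Kari [5]. For factorizations of this type, see [1, 10].
- Steps 2 and 3 of that section adapt the amalgamation argument showing that the flip is the only nontrivial automorphism of the one-sided 2-shift [8, 2].
- Averaging over periodic words is the method used by Kille et al. [9] to bound the density of sampling schemes.
- The sine weights of §3.1 are an antiperiodic version of Mykkeltveit's construction [11]. The energy argument there is the usual one for symmetric threshold networks [6].
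- The anchors of §3.2 are the random minimizers of [12, 13].

## 2. Transformations of finite length: structure and lower bounds

Throughout this part, $\Phi$ has length at most $d$, and we write $M=M(\Phi)$ and $p=p(\Phi)$.

### 2.1. Transformations which lose one bit

PROOF OF THEOREM 1(1). The condition is sufficient by Proposition 3(a). Suppose conversely that $M=2$. The proof has three steps.

*Step 1. A quotient of $E_d$ carries an involution without fixed points.*

Write $u\approx v$ if $f_w(u)=f_w(v)$ for every minimal $w$. Write $u\perp v$ if $f_w(u)\ne f_w(v)$ for every minimal $w$. Both relations are preserved by $f_0$ and $f_1$.

Every $u$ has a partner $v\perp u$. Indeed, take the two values of a minimal map, and apply a word which sends the first one to $u$. Since minimal maps take only two values, the partners of $u$ form a single $\approx$-class, which depends only on the class of $u$.

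We thus obtain an involution $\iota$ of $Q=E_d/{\approx}$ without fixed points. It commutes with the maps induced by $f_0$ and $f_1$, for which we keep the same names.

*Step 2. The state in $Q$ is determined by the recent values of one binary function.*

Define equivalence relations $\sim_i$ on $Q$ as follows. The relation $\sim_0$ is equality. We put $q\sim_{i+1}q'$ if $f_0q,f_1q$ are $\sim_i$-equivalent to $f_0q',f_1q'$, in one order or the other.

By induction, these relations increase with $i$ and are preserved by $\iota$. Also by induction, two elements of $E_d$ with the same last $d-i$ letters give $\sim_i$-equivalent points. So $\sim_d$ has one class, while $\sim_0$ has at least two. Let $j\ge1$ be the first index for which $\sim_j$ has one class.

The unordered pair of $\sim_{j-1}$-classes of $f_0q$ and $f_1q$ does not depend on $q$, and every point of $Q$ is of the form $f_\alpha q$. Hence $\sim_{j-1}$ has exactly two classes, and each $q$ has one successor in each. Label these classes by $g:Q\to\mathbf F_2$, and let $T_\beta q$ be the successor of $q$ with label $\beta$.

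If $1\le i\le j$ and $q\sim_iq'$, then $T_\beta q\sim_{i-1}T_\beta q'$, because $\sim_{i-1}$-equivalent points have the same label. Therefore $T_{\beta_j}\circ\dots\circ T_{\beta_1}$ is constant. Denote its value by $\kappa(\beta_1,\dots,\beta_j)$.

*Step 3. The factorization.*

Since $\iota$ preserves $\sim_{j-1}$, we have $g\circ\iota=g+c$ for a constant $c$. Hence $\iota T_\beta=T_{\beta+c}\,\iota$. If $c=0$, then $\iota$ fixes the values of $\kappa$, which is impossible. So $c=1$ and $\iota\kappa(\beta)=\kappa(\beta+\mathbf1)$.

Given $x$, put $z=\Phi(x)$. Let $q_n$ be the class of $(x_{n-d+1},\dots,x_n)$, and let $y_n=g(q_n)$. Changing $x_n$ exchanges the two successors of $q_{n-1}$, so it changes $y_n$. Thus $y=\Psi(x)$ for a transformation $\Psi$ of length at most $d-1$. Moreover,
$$q_{n-1}=\kappa(y_{n-j},\dots,y_{n-1}),\qquad z_n=y_n+g(f_0q_{n-1}).$$
So $z=\Theta(y)$, where $\Theta$ has the rule $\theta=g\circ f_0\circ\kappa$.

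This rule satisfies $\theta(\beta+\mathbf1)=\theta(\beta)+1$. By Proposition 3(c), $\Theta=\Psi'\circ\Phi_1$. Finally, $2=M(\Psi')\cdot2\cdot M(\Psi)$, so $\Psi$ and $\Psi'$ conserve information. □

REMARK. This identifies the lost bit. For each $n$, the variable $\Psi(\varepsilon)_n$ is a function of the last $d$ tosses. It is independent of $\Phi(\varepsilon)$, and together with $\Phi(\varepsilon)$ it determines $\varepsilon$.

### 2.2. A parity condition

**THEOREM 4.** *If $d\ge2$ and $\Phi$ loses information, then $|B|$ is even.*

PROOF. If $N=1$, then $f_0$ is injective. So changing $u_1$ always changes $\phi(u)$, and $|B|=2^{d-1}$.

Otherwise $N$ is even. Let $\mathcal W$ be the $\mathbf F_2$-vector space spanned by the indicators of the fibres of the maps $f_w$, with $w$ minimal. It has three properties:

- it is stable under $h\mapsto h\circ f_\alpha$;
- each of its elements takes the value 1 an even number of times;
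- it contains a nonconstant function, since $M\ge2$.

For nonconstant $h$, let $i\le j$ be the first and last indices of the variables on which $h$ depends. Choose a nonconstant $h\in\mathcal W$ with $j-i$ as small as possible and, subject to this, with $j$ as large as possible. If $j<d$, then $h\circ f_0$ is the same function with all indices increased by one, which contradicts the choice of $h$. So $j=d$, and
$$h(u)=u_d\,a(u_1,\dots,u_{d-1})+b(u_1,\dots,u_{d-1}),$$
where $a\neq0$ depends only on $u_i,\dots,u_{d-1}$.

The function $h\circ f_0+h\circ f_1=a(u_2,\dots,u_d)$ belongs to $\mathcal W$ and depends on a shorter interval of variables. It is therefore constant, so $a=1$. Hence $\mathcal W$ contains
$$h\circ f_0(u)=\phi(u)+b(u_2,\dots,u_d).$$
The last term does not depend on $u_1$, so it takes the value 1 an even number of times. The same is then true of $\phi$. □

The *décentrage* of [3] is $2^{d-1}-|B|$. It is thus even whenever information is lost; for $d=1$ it is zero. We shall use the theorem in the following form.

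**COROLLARY 5.** *Any rule in $d\ge2$ variables can be made to conserve information by changing at most one of its values.*

### 2.3. The lower bound for one bit

Let $C_n$ be the set of $n$-periodic sequences. Every transformation of finite length maps $C_n$ into itself.

**LEMMA 6.** *For $n\ge d+1$, we have $np\ge2\big(1-2^{-n}|\Phi(C_n)|\big)$.*

PROOF. View $C_n$ as an $n$-dimensional cube. Mark the edge at $x$ in direction $i$ if $\phi(x_{i-d},\dots,x_{i-1})=1$. This condition does not involve $x_i$, so it is a property of the edge. There are $n2^{n-1}p$ marked edges, and $\Phi(x)$ is obtained from $x$ by changing the coordinates marked at $x$.

A vertex outside $\Phi(C_n)$ therefore has at least one marked edge. If it has exactly one, that edge leads into $\Phi(C_n)$.

Let each marked edge share a unit mass equally among those of its endpoints which lie outside $\Phi(C_n)$. Every vertex outside $\Phi(C_n)$ receives at least 1. Hence $n2^{n-1}p\ge2^n-|\Phi(C_n)|$. □

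The map $\Phi_1$ is two-to-one on $C_n$. If $M=2$, Theorem 1(1) therefore gives $|\Phi(C_n)|\le2^{n-1}$. Taking $n=d+1$, we obtain
$$\pi(d,1)\ge\frac1{d+1}.$$

### 2.4. Lower bounds for several bits

Put $I_n=\phi(x_{n-d},\dots,x_{n-1})$.

**LEMMA 7.** *If $x$ is a coin tossing, then $P[I_1=\dots=I_d=0\mid x_1,\dots,x_d]\le1/M$.*

PROOF. Let $u=(x_{1-d},\dots,x_0)$ and $v=(x_1,\dots,x_d)$. On the event considered, $\Phi(x)_i=x_i$ for $1\le i\le d$, so $f_v(u)=v$. Given $v$, the vector $u$ is uniform, and $|f_v^{-1}(v)|\le2^d/M$. □

**PROPOSITION 8.** *Suppose that $M=2^k$ with $k\ge1$.*

(a) *$(2d+1)p\ge3(M-1)/(M+1)$.*

(b) *$p\ge k/\big(8d\log_2(2d/k)\big)$.*

(c) *For every $\delta>0$, we have $dp\ge2-\delta$ as soon as $k$ is large enough in terms of $\delta$.*

For (c) we use the hypergraph removal lemma of Gowers and of Nagle, Rödl, Schacht and Skokan, in the partite form [14, Corollary 1.14]:

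> Let $\mathcal H$ be a uniform hypergraph on a finite set $J$, and let $\eta>0$. There is $\gamma>0$ with the following property. Let $\Sigma$ be a nonempty finite set, and let $G_e\subset\Sigma^e$ for $e\in\mathcal H$. Suppose that a proportion at most $\gamma$ of the points $\sigma\in\Sigma^J$ satisfy $\sigma|_e\in G_e$ for all $e$. Then there are sets $G'_e\subset\Sigma^e$, with each $G_e\setminus G'_e$ of density at most $\eta$, such that no $\sigma$ satisfies $\sigma|_e\in G'_e$ for all $e$.

PROOF. (a) Let $L=2d+1$, and let $x$ be uniform in $C_L$. Define three counts over $n\in\mathbf Z/L\mathbf Z$:

- $a$ is the number of $n$ with $I_n=1$;
- $b$ is the number of $n$ with $I_{n+1}=\dots=I_{n+d}=0$;
- $c$ is the number of $n$ counted by $b$ which also satisfy $I_{n+d+1}=1$.

Each of these events involves at most $2d$ consecutive letters, so it has the same probability as for a coin tossing. Since $I_{d+1}$ is a function of $x_1,\dots,x_d$, Lemma 7 gives
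$$\mathbf E[a]=Lp,\qquad\mathbf E[b]\le L/M,\qquad\mathbf E[c]\le Lp/M.$$

We always have $a+c+3b/L\ge3$. This is clear if $a\ge3$. If $a=0$, then $b=L$. If $a=1$, then $c=1$ and $b=d+1$. If $a=2$, the $2d-1$ zeros form at most two runs, one of which has length at least $d$, so $c\ge1$.

Taking expectations gives $Lp(1+1/M)\ge3(1-1/M)$.

(b) Given $\Phi(\varepsilon)$, the vector $(H_1,\dots,H_d)$ determines $(\varepsilon_1,\dots,\varepsilon_d)$, whose conditional entropy is $k$ bits. Subadditivity of entropy gives
$$k\le d\,\mathrm{Ent}(H_1)\le dp\log_2(e/p).$$
Put $R=d/k$ and $\lambda=\log_2(2R)\ge1$. The function $t\mapsto t\log_2(e/t)$ increases on $(0,1]$. At $t=1/(8R\lambda)$ its value is $(\lambda+\log_2(4e\lambda))/(8R\lambda)<1/R$. Hence $p\ge1/(8R\lambda)$.

(c) Fix an integer $K\ge2$ and $\eta>0$. Put $s=\lceil d/K\rceil$ and $\Sigma=\mathbf F_2^s$. Let $G\subset\Sigma^{K+1}$ consist of the binary words in which no subword of length $d$ starting in the first block belongs to $B$. The density of $G$ is at least $1-sp$.

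By Lemma 7, a proportion at most $1/M$ of the points $\sigma\in\Sigma^{2K}$ satisfy $(\sigma_i,\dots,\sigma_{i+K})\in G$ for all $1\le i\le K$. For $k$ large, apply the removal lemma to these $K$ conditions. Let $G'\subset\Sigma^{K+1}$ be the intersection of the $K$ sets it provides.

The complement of $G'$ has density at most $sp+K\eta$. Moreover, in any sequence over $\Sigma$, among $K$ consecutive subwords of length $K+1$ at least one lies outside $G'$. In a sequence of period $K+1$, at least two of the $K+1$ subwords in a period must then lie outside $G'$. Averaging over these periodic sequences gives
$$sp+K\eta\ge\frac2{K+1}.$$
As $k\to\infty$ we have $d\ge k\to\infty$, so $s\sim d/K$. Therefore $\liminf dp\ge2K/(K+1)-K^2\eta$. Let $\eta\to0$, and then $K\to\infty$. □

This proves Theorem 1(3) and the lower bounds in (4) and (5).

## 3. Homogeneous transformations: examples

### 3.1. The best dichotomic transformations

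In this section we return to the signs $\pm1$. The *dichotomic* transformations of length at most $d$ are the maps $\pm\Phi_1\circ\Psi$, where $\Psi$ has a rule $\psi$ in $d-1$ variables. The rule of $\Phi_1\circ\Psi$ is
$$\phi(x_1,\dots,x_d)=x_d\,\psi(x_1,\dots,x_{d-1})\,\psi(x_2,\dots,x_d).$$
Replacing $\psi(x)$ by $\psi(-x)$ changes $\mathbf E[H_0]$ into its opposite. It is therefore enough to study $\Phi_1\circ\Psi$.

**THEOREM 9.** *Among dichotomic transformations of length at most $d$, the least value of $p(\Phi)$ is $2^{-d}Z_d$. It is attained by a transformation which loses exactly one bit.*

PROOF. Put $n=d+1$. The formula
$$F(u)=u_d\,\psi(u_1u_2,\dots,u_{d-1}u_d)$$
is a bijection between the rules $\psi$ and the odd functions $F:\{-1,1\}^d\to\{-1,1\}$. If $x_j=y_{j-1}y_j$, then
$$\phi(x_1,\dots,x_d)=F(y_0,\dots,y_{d-1})\,F(y_1,\dots,y_d).$$
For a sequence $y$, write $u^t=(y_{t+1},\dots,y_{t+d})$.

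*Step 1. The lower bound.*

Extend each word $(y_0,\dots,y_d)$ to an *antiperiodic* sequence by $y_{t+n}=-y_t$. The shift splits these $2^n$ sequences into orbits. An orbit has length $2m$, where $n/m$ is an odd integer, and on it $y_{t+m}=-y_t$.

Burnside's lemma shows that there are $Z_d$ orbits. Indeed, for each odd $j\mid n$, there are $\varphi(j)$ elements of $\mathbf Z/2n\mathbf Z$ of order $j$, and each fixes $2^{n/j}$ sequences. The other elements fix none.

The number $2|B|$ is the total number of sign changes of $F(u^t)$ around all these orbits. Since $F$ is odd, each orbit has at least two. So $|B|\ge Z_d$.

*Step 2. A function with exactly two sign changes on each orbit.*

Put $\omega=e^{i\pi/n}$, and define
$$S(u)=\sum_{j=1}^du_j\sin(\pi j/n),\qquad c(y)=\sum_{j=0}^{d}y_j\omega^j.$$
For antiperiodic $y$, we have $S(u^t)=\operatorname{Im}(\omega^{-t}c(y))$. Call an orbit *null* if $c$ vanishes on it.

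A sequence in a null orbit is determined by $u^0$, since at most one value of $y_0$ gives $c(y)=0$. Thus the words $u^t$ arising from null orbits are all distinct. We may therefore define $F$ as follows.

- If $S(u)\neq0$, put $F(u)=\operatorname{sgn}S(u)$.
- In each null orbit, of length $2m$, choose one sequence $y$. Put $F(u^t)=y_0$ for $0\le t<m$, and $F(u^t)=-y_0$ for $m\le t<2m$.
- At the remaining zeros of $S$, put $F(u)=u_1$.

This function is odd, and it has two sign changes on each null orbit. On any other orbit, $S(u^t)$ is a nonzero sinusoid of period $2n$. Its positive and negative values form two blocks, separated by at most one zero on each side. So $F$ again changes sign twice, and $|B|=Z_d$.

*Step 3. Exactly one bit is lost.*

The transformation $\Psi\circ\Phi_1$ has the rule $F$, and $M(\Psi\circ\Phi_1)=M(\Phi_1\circ\Psi)\ge2$. By Proposition 3(b), it suffices to show that the map $u\mapsto(u_2,\dots,u_d,F(u))$ has only two periodic points. A high power of this map then takes only two values.

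So let $y$ be a periodic solution of $y_{t+n}=F(u^t)$, and put $S_t=S(u^t)$. The energy
$$\mathcal E_t=\sum_{t\le i<j\le t+d}y_iy_j\sin\big(\pi(j-i)/n\big)$$
satisfies $\mathcal E_{t+1}-\mathcal E_t=(y_{t+n}-y_t)S_t\ge0$. Being periodic, it is constant. Thus $y_t=y_{t+n}=\operatorname{sgn}S_t$ whenever $S_t\ne0$.

For every sequence $y$, one has
$$S_{t+1}+S_{t-1}-2\cos(\pi/n)S_t=(y_t+y_{t+n})\sin(\pi/n).\tag{$*$}$$
Suppose that the maximum of $(S_t)$ is positive and is attained at $t$. Then $(*)$ gives
$$S_t\ge\frac{\sin(\pi/n)}{1-\cos(\pi/n)}=\sum_{j=1}^d\sin(\pi j/n),$$
where the equality is $(*)$ applied to the constant sequence 1. Hence $u^t=(1,\dots,1)$, and $y$ is constant. In the same way, a negative minimum makes $y$ constant.

Otherwise $S_t=0$ for all $t$. By $(*)$, $y$ is then antiperiodic, and its orbit is null. But the sequence chosen in that orbit has $F(u^0)=y_0=-y_n$, which contradicts the recurrence. So only the two constant solutions exist. □

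The term $j=1$ in $2^{-d}Z_d$ equals $1/n$. The other terms total at most $2^{-2n/3}$, and they are absent when $n$ is a power of 2. Together with §2.3, this proves Theorem 1(2).

REMARK. The maximum of $|\mathbf E[H_0]|$ over dichotomic transformations of length at most $d$ is $1-2^{1-d}Z_d$. For $d=6$ we have $Z_6=10$, which gives $11/16>2/3$.

The question is also posed in [3] as a bound on $\int_0^1f(t)f(2t)\varepsilon_0(t)\,dt$. There $f$ is 1-periodic with values $\pm1$, and $\varepsilon_0(t)=\operatorname{sgn}(t-\frac12)$. Among functions constant on dyadic intervals of length $2^{1-d}$, the maximum of this integral is $1-2^{1-d}Z_d$. Its supremum over all $f$ is therefore 1.

### 3.2. Losing several bits with few sign changes

We resume the additive notation. Fix integers $w,\ell\ge1$ and a total order on $\mathbf F_2^\ell$. Write $x[t]=(x_{t-\ell+1},\dots,x_t)$. The *anchor* $a(n)$ is the first $t\in[n-w,n-1]$ at which $x[t]$ is least.

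**LEMMA 10.** *Let $x$ be a coin tossing, and let the order be uniformly random and independent of $x$. With probability at least $1-\binom{w+1}22^{-\ell}$, the words $x[t]$, $-w-1\le t\le-1$, are distinct. Given any such $x$, we have $a(0)\ne a(-1)$ with probability $2/(w+1)$.*

PROOF. Two of these words agree with probability $2^{-\ell}$, whether or not they overlap. When all are distinct, the anchor moves exactly when the least word is the first or the last one. □

**PROPOSITION 11.** *Let $\ell=\lceil4\log_2d\rceil$, and suppose that $w=d-\ell-2^{k+1}\ge1$. Then*
$$\pi(d,k)\le\frac{2(1-2^{-k})}{w+1}+\frac1{d^2}.$$

PROOF. Choose a primitive polynomial $1+c_1X+\dots+c_kX^k$ over $\mathbf F_2$, and put
$$\Theta(y)_n=y_n+c_1y_{n-1}+\dots+c_ky_{n-k}.$$
By Proposition 3(c), $\Theta$ loses $k$ bits. Each nonzero solution of $\Theta(D)=0$ has period $r=2^k-1$, and contains every nonzero word of length $k$ exactly once per period [7]. We construct an approximate right inverse of $\Theta$.

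*Step 1. Construction.*

Choose an order on $\mathbf F_2^\ell$ and a map $\tau:\mathbf F_2^\ell\to\mathbf F_2^k$. For each $t$, let $y^t$ be the unique solution of
$$\Theta(y)=x,\qquad(y_{t-k+1},\dots,y_t)=\tau(x[t]).$$
Put $D^m=y^{a(m)}+y^{a(m-1)}$. Then $\Theta(D^m)=0$, and the whole sequence $D^m$ is determined by $x_{m-w-\ell},\dots,x_{m-1}$.

If $D^m\ne0$, let $\sigma(m)$ be the unique $s\in[m,m+r-1]$ with $(D^m_{s-k},\dots,D^m_{s-1})=(1,0,\dots,0)$. Then $\Theta$ sends $D^m\mathbf 1_{[\sigma(m),\infty)}$ to the indicator of the single point $\sigma(m)$. If $D^m=0$, put $\sigma(m)=m$. Define
$$\Psi(x)_n=y^{a(n)}_n+\sum_{m:\ m\le n<\sigma(m)}D^m_n.$$
This is $x_n$ plus a fixed function of the $w+\ell+r$ preceding letters. So $\Psi$ is a transformation of length at most $d-k$.

*Step 2. Counting the sign changes.*

For any $m_0$ and any $n\ge m_0+r$, telescoping gives
$$\Psi(x)_n=y_n^{a(m_0)}+\sum_{m>m_0}D^m_n\,\mathbf 1_{[n\ge\sigma(m)]}.$$
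Applying $\Theta$, we get
$$\Theta(\Psi(x))_n=x_n+\#\{m:D^m\ne0,\ \sigma(m)=n\}\pmod 2.$$
By stationarity, $p(\Theta\circ\Psi)\le P[D^0\ne0]$.

Now choose the order and $\tau$ uniformly and independently. Suppose that the words in Lemma 10 are distinct and that the anchor moves. The two anchors then carry independent uniform values of $\tau$, so $D^0$ is uniform among the $2^k$ elements of the kernel of $\Theta$. Some choice of the order and of $\tau$ therefore gives
$$p(\Theta\circ\Psi)\le\frac{2(1-2^{-k})}{w+1}+\binom{w+1}22^{-\ell}.$$

*Step 3. Making the loss exact.*

By Corollary 5, we may change at most one value of the rule of $\Psi$, viewed as a function of $d-k$ variables, so that $\Psi$ conserves information. This changes $p(\Theta\circ\Psi)$ by at most $(k+1)2^{k-d}\le2^{-\ell}$. Now $\Theta\circ\Psi$ loses exactly $k$ bits and has length at most $d$. The bound follows from $\big(\binom{w+1}2+1\big)2^{-\ell}\le d^{-2}$. □

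Together with Proposition 8(c), this proves Theorem 1(4).

END OF THE PROOF OF THEOREM 1. Only the upper bound in (5) remains. By Proposition 11,
$$\pi(m,i)\le5/m\qquad\text{when $m$ is large enough and }2^i\le m/8.$$
We also have, with the convention $\pi(m,0)=0$,
$$\pi(jm,ji)\le\pi(m,i),\qquad\pi(m+m',i+i')\le\pi(m,i)+\pi(m',i').$$
The first inequality comes from applying one transformation separately to each residue class modulo $j$. The second comes from composition.

Put $R=d/k$. If $R$ is bounded by a fixed constant, the transformation $x\mapsto(x_n+x_{n-k})_n$ suffices. Otherwise let $i=\lfloor\frac12\log_2R\rfloor$, and write $k=ji+i'$ with $0\le i'<i$.

Since $2^{i'}\le\sqrt d$, we have $\pi(\lfloor d/2\rfloor,i')=O(1/d)$. If $j\ge1$, put $m=\lfloor d/(2j)\rfloor$. Then $m\ge\lfloor Ri/2\rfloor$ and $2^i\le\sqrt R\le m/8$, so
$$\pi(jm,ji)\le5/m=O\big(1/(R\log R)\big).$$
The two lengths total at most $d$, and composing gives the result. □

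### 3.3. Every loss occurs near every transformation

Without a bound on the length, the situation changes completely.

**THEOREM 12.** *Let $\Theta$ and $\Lambda$ be homogeneous transformations, of finite or infinite length, and let $\delta>0$. There is a transformation $\Psi$ of finite length which conserves information and satisfies*
$$P[\Theta(\Psi(\varepsilon))_0\ne\Lambda(\varepsilon)_0]<\delta.$$
*Consequently, for each $M\in\mathbf N^*\cup\{\infty\}$, the homogeneous transformations with $M(\Phi)=M$ are dense among all homogeneous transformations, for convergence of $H_0$ in probability.*

PROOF. Measurable rules can be approximated in probability by rules of finite length, and $\Psi(\varepsilon)$ is a coin tossing for every $\Psi$. So we may assume that $\Theta$ and $\Lambda$ have length at most $s$, with $s\ge1$. Let $\theta$ be the rule of $\Theta$, and put $z=\Lambda(x)$.

For each $t$, define $y^t_j=0$ for $j\le t$, and
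$$y^t_j=z_j+\theta(y^t_{j-s},\dots,y^t_{j-1})\qquad\text{for }j>t.$$
Since $a(n)<n$, the formula $\Psi(x)_n=y_n^{a(n)}$ defines a transformation of finite length. Whenever $a(-s)=\dots=a(0)$, we have $\Theta(\Psi(x))_0=z_0$. By Lemma 10, we can choose $w$, $\ell$ and the order so that this fails with probability less than $\delta/2$.

Regard the rule of $\Psi$ as a function of $b$ variables, with $b$ large, and apply Corollary 5. This adds at most $(s+1)2^{-b}<\delta/2$ to the error.

The last assertion follows from Proposition 3(a), since $M(\Theta\circ\Psi)=M(\Theta)$. □

Taking $\Lambda=\mathrm{Id}$, we see that every case of the dichotomy in [3], including the diffuse one, occurs with $\mathbf E[H_0]$ arbitrarily close to 1.

### 3.4. Remaining questions

Does every transformation of length at most $d$ which loses information satisfy $p(\Phi)\ge1/(d+1)$? We have not proved this. By Corollary 2, a counterexample would lose exactly two bits and have $d\ge5$.

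It could not be a composition of transformations of finite length having $\Phi_1$ as a factor, by Lemma 6. Nor could it have the factor $\Phi_2(x)_n=x_{n-2}+x_{n-1}+x_n$. Indeed, $\Phi_2$ is four-to-one on $C_n$ when $3\mid n$, so Lemma 6 would give $p(\Phi)\ge3/(2d+6)\ge1/(d+1)$.

More generally, is $\lim_{d\to\infty}d\,\pi(d,k)=2(1-2^{-k})$ for every fixed $k$? Theorem 1 proves the upper bound for all $k$. It proves equality for $k=1$, and in the limit $k\to\infty$.
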